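\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[An obstacle problem and the Pucci conjecture]
{A Monge--Amp\`ere obstacle problem and the Pucci conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^p$ maximum principle conjectured by
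Pucci and recently established by Hung--Wu and by Chen--Trudinger--Wang.
Iterating one Monge--Amp\`ere obstacle problem produces a barrier that
reduces the estimate to the classical case $p=n$. The argument is the same
for all dimensions and exponents, and it uses no elliptic regularity theory.
\end{abstract}


\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and consider the
operator
\[
 Lu=\mathcal A:D^2u=\tr(\mathcal A\,D^2u).
\]
The symmetric matrix $\mathcal A(x)$ is only assumed to be measurable in $x$
and to satisfy, for some $0<\delta\le1/n$,
\begin{equation}\label{eq:class}
 \tr\mathcal A=1,\qquad \mathcal A\ge\delta I.
\end{equation}

For $u\in C^2(\Omega)\cap C(\overline\Omega)$, the maximum principle of
Aleksandrov and Bakel'man \cite[Theorem~9.1]{GT} gives
\begin{equation}\label{eq:ABP}
 \sup_\Omega u\le\sup_{\partial\Omega}u
 +C(n,\delta)\diam\Omega\,\norm{(Lu)^-}_{L^n(\Omega)}.
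\end{equation}
Pucci \cite{Pucci} conjectured that $L^n$ can be replaced here by $L^p$
whenever
\[
 p>p_*=\max\{n/2,\ n[1-(n-1)\delta]\},
\]
and he showed by radial examples that $p_*$ cannot be lowered.

Fabes and Stroock \cite{FS} obtained the estimate for some $p<n$. Astala,
Iwaniec, and Martin \cite{AIM} settled the planar case, which is refined in
\cite{MTY}. Partial results in higher dimensions appear in \cite{KT,T}. The
full conjecture, stated next, is due to Hung and Wu \cite{HW} and,
independently, to Chen, Trudinger, and Wang \cite{CTW}. Our purpose is to
give a simpler proof.

\begin{theorem}\label{main}
Suppose that \eqref{eq:class} holds in a bounded domain $\Omega\subset\R^n$,
and let $p>p_*$. There is a constant $C=C(n,\delta,p)$ such that every
$u\in W^{2,p}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$ satisfies
\begin{equation}\label{eq:main}
 \sup_\Omega u\le\sup_{\partial\Omega}u
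 +C(\diam\Omega)^{2-n/p}\norm{(Lu)^-}_{L^p(\Omega)}.
\end{equation}
\end{theorem}

The proof in \cite{HW} rests on a sharp $L^q$ bound for adjoint solutions.
That bound comes from smooth solutions of the Monge--Amp\`ere equation and a
renormalized integral in an auxiliary parameter. A second argument, with the
$2$-Hessian equation, is needed when $n=3$ and $p\le2$. The Krylov--Safonov
Harnack inequality then leads to \eqref{eq:main}. The proof in \cite{CTW}
combines boundary Morse inequalities, matrix inequalities on G\aa rding
cones, $C^{1,1}$ regularity for a $k$-Hessian obstacle problem, and nonlinear
potential estimates. It also finds the sharp exponent for the class
$\lambda I\le\mathcal A\le\Lambda I$, which we do not consider. Both papers
refer to \cite{AIM} for $n=2$. A third proof, which we have not seen, is
mentioned in \cite{CTW}.

We deduce \eqref{eq:main} directly from \eqref{eq:ABP}. Given $r>p_*$ and a
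set $E$ of small measure, we construct functions $w$ and $g$ with
\[
 \one_E\le Lw+g,\qquad \norm w_{L^\infty}+\norm g_{L^n}\le C|E|^{1/r}.
\]
The construction repeats a single step, in which an obstacle problem spreads
the error $g$ over a larger set. The exponent $n[1-(n-1)\delta]$ is the rate
at which a certain mass grows under this step, and $r>n/2$ is the condition
for summing the barriers. Apart from \eqref{eq:ABP}, we use only textbook
facts about convex functions and their Monge--Amp\`ere measures.

\subsection*{Acknowledgments}
This note owes most to \cite{HW}. From there we take the idea of pairing
$\mathcal A$ with the Hessian of a Monge--Amp\`ere solution through the
arithmetic--geometric mean inequality, and our obstacle problem arose from an
attempt to localize the determinant inequality of that paper. An obstacle
problem also appears in \cite{CTW}, in a different role: there the obstacle
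is essentially $-u$, whereas ours is a fixed paraboloid. Monge--Amp\`ere
obstacle problems and their solution by Perron's method are well known; see
\cite{Lee,Savin,MR}. Gaining integrability by repeatedly enlarging a set is a
familiar device from the work of Krylov and Safonov \cite{KS} and from
Gehring's lemma, and Proposition~\ref{prop:obstacle} is analogous to
F.~Riesz's rising sun lemma.

\subsection*{Disclosure on AI assistance}
The argument and the text of this note were produced by an AI system.

\section{Proof of Theorem \ref{main}}

Here we prove the theorem, taking for granted one proposition about convex
functions. Condition \eqref{eq:class} persists when $\delta$ is decreased,
and $p_*$ is continuous in $\delta$, so we may suppose that $\delta<1/n$. We
put $\mathcal A=I/n$ outside $\Omega$ and write
\[
 a=1-(n-1)\delta,\qquad \theta=\frac\delta a\in(0,1),\qquad
 P(x)=\frac{|x|^2}2 .
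\]
Thus $p_*=\max\{n/2,na\}$, $LP=1$, and $1-\theta=(1-n\delta)/a$.

The eigenvalues of $\mathcal A$ are $\delta+t_i$, with $t_i\ge0$ and
$\sum t_i=a-\delta$. Hence
$\det\mathcal A\ge\delta^n+\delta^{n-1}\sum t_i=\delta^n/\theta$. By the
arithmetic--geometric mean inequality, every symmetric matrix $H\ge0$
satisfies
\begin{equation}\label{eq:amgm}
 \mathcal A:H\ge n(\det\mathcal A\,\det H)^{1/n}
 \ge n\delta\,(\theta^{-1}\det H)^{1/n}.
\end{equation}

A function $w$ on $\R^n$ is \emph{semiconvex} if $w+cP$ is convex for some
constant $c$. By Aleksandrov's theorem, $w$ then has a second-order Taylor
expansion at almost every point. We denote by $D^2w$ the Hessian in this
expansion, and we define $Lw$ almost everywhere accordingly. The
distributional Hessian of $w$ is $D^2w\,dx$ plus a nonnegative singular
matrix measure \cite[Sections~6.3--6.4]{EG}.

\begin{lemma}\label{lem:ABP}
Let $\Omega$ be a bounded open set. Then \eqref{eq:ABP} holds for $v=u+w$,
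whenever $u$ is $C^2$ near $\overline\Omega$ and $w$ is semiconvex.
\end{lemma}

\begin{proof}
Let a subscript $\eta$ denote mollification at a small scale $\eta$. In
$\Omega$ we have $D^2(v_\eta)\ge(D^2v)_\eta\ge-cI$, with $c\ge0$ independent
of $\eta$. Therefore
\[
 (Lv_\eta)^-\le\big(\mathcal A:(D^2v)_\eta\big)^-\le c,
\]
and the middle term tends to $(Lv)^-$ almost everywhere. Apply
\eqref{eq:ABP} to $v_\eta$ on each component of $\Omega$, and let $\eta\to0$
by dominated convergence.
\end{proof}

The following proposition supplies the pieces of the barrier. It does not
involve $L$.

\begin{proposition}\label{prop:obstacle}
Let $F\ge1$ be a bounded measurable function on $\R^n$ that equals $1$
outside a bounded set. Among the convex functions $\psi$ on $\R^n$ with
\begin{equation}\label{eq:sub}
 \psi\le P,\qquad \det D^2\psi\ge\theta F^n\quad\text{a.e.},
\end{equation}
there is a largest one. Write it as $P+\phi$, and let $U=\{\phi<0\}$. Then
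$U$ is bounded, $D^2\phi=0$ almost everywhere outside $U$, and
\begin{equation}\label{eq:volume}
 |U|\le\theta\int_UF^n,\qquad
 \norm\phi_{L^\infty(\R^n)}\le C(n)|U|^{2/n}.
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:obstacle}. We now iterate the
proposition.

\begin{lemma}\label{lem:barrier}
Let $r>p_*$, and let $E\subset\R^n$ be bounded and measurable, with
$|E|\le1$. There are a semiconvex function $w$ and a function $g\ge0$ such
that
\[
 \one_E\le Lw+g\quad\text{a.e.},\qquad
 \norm w_{L^\infty(\R^n)}+\norm g_{L^n(\R^n)}\le C(n,\delta,r)|E|^{1/r}.
\]
\end{lemma}

\begin{proof}
We may assume $|E|>0$. For $\eps>0$, put
\[
 b=1+\eps,\qquad \lambda=1+(1-n\delta)\eps .
\]
As $\eps\to0$, we have $(\lambda^n-1)/(1-\theta)=na\eps+O(\eps^2)$. Since
$r>na$, we can fix $\eps\in(0,1)$ such that
\begin{equation}\label{eq:eps}
 1+\frac{\lambda^n-1}{1-\theta}\le b^r.
\end{equation}

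Start with $F_0=1+\theta^{-1}\one_E$. Given $F_j$, let $\phi_j$ and $U_j$ be
provided by Proposition~\ref{prop:obstacle}, and define
\[
 F_{j+1}=\begin{cases}\lambda F_j&\text{in }U_j,\\
 F_j&\text{outside }U_j.\end{cases}
\]
Since $U_j$ is bounded, the proposition applies again to $F_{j+1}$.

As $F_j$ increases, the class \eqref{eq:sub} shrinks. Thus
$\phi_{j+1}\le\phi_j$, and $U_j\subset U_{j+1}$. Almost everywhere outside
$U_0$ we have $\theta F_0^n\le\det D^2P=1$, whereas $\theta F_0^n>1$ on $E$.
So $E\subset U_0$ up to a null set, and consequently
\begin{equation}\label{eq:outside}
 F_j=F_{j+1}=1\quad\text{a.e.\ outside }U_j.
\end{equation}

\medskip
\textit{Step 1. The differential inequality.}
We claim that
\begin{equation}\label{eq:step}
 b(F_j-1)\le\eps L\phi_j+(F_{j+1}-1)\quad\text{a.e.\ in }\R^n.
\end{equation}
Outside $U_j$, every term vanishes almost everywhere, by \eqref{eq:outside}
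and Proposition~\ref{prop:obstacle}. In $U_j$, \eqref{eq:amgm} and
\eqref{eq:sub} give $1+L\phi_j=L(P+\phi_j)\ge n\delta F_j$. The right-hand
side of \eqref{eq:step} is therefore at least
\[
 \eps(n\delta F_j-1)+\lambda F_j-1=b(F_j-1),
\]
as claimed. Divide \eqref{eq:step} by $b^{j+1}$ and sum over $0\le j<J$,
where $J$ will be chosen below. The sum telescopes to
$\one_E\le F_0-1\le Lw+g$, with
\[
 w=\eps\sum_{j=0}^{J-1}b^{-j-1}\phi_j,\qquad g=b^{-J}(F_J-1).
\]
The function $w$ is semiconvex because each $\phi_j$ is.

\medskip
\textit{Step 2. The size of $w$ and $g$.}
Let $m_j=\int_{\R^n}(F_j^n-1)$. By \eqref{eq:volume},
\[
 \int_{U_j}F_j^n\le m_j+|U_j|\le m_j+\theta\int_{U_j}F_j^n,
 \qquad\text{so}\qquad
 |U_j|\le\int_{U_j}F_j^n\le\frac{m_j}{1-\theta}.
\]
Together with \eqref{eq:eps}, this yields
\[
 m_{j+1}=m_j+(\lambda^n-1)\int_{U_j}F_j^n\le b^rm_j .
\]
Since $m_0=C(n,\delta)|E|$, we conclude that
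\[
 m_j\le Cb^{jr}|E|,\qquad
 \norm{\phi_j}_{L^\infty}\le C\big(b^{jr}|E|\big)^{2/n}.
\]

Choose $J\ge0$ so that $T=b^J$ satisfies $|E|^{-1/r}\le T\le2|E|^{-1/r}$.
From $(F_J-1)^n\le F_J^n-1$ we get
\[
 \norm g_{L^n}\le T^{-1}m_J^{1/n}\le C|E|^{1/r}.
\]
Finally, $\eps b^{-j-1}=\int_{b^j}^{b^{j+1}}t^{-2}\,dt$ and $r>n/2$, so
\[
 \norm w_{L^\infty}\le C|E|^{2/n}\int_1^Tt^{2r/n-2}\,dt
 \le C|E|^{2/n}\,\frac{T^{2r/n-1}}{2r/n-1}\le C|E|^{1/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By H\"older's inequality we may take $p<\infty$. Fix $r\in(p_*,p)$.

Suppose first that $\Omega$ is any bounded open set and that $u$ is $C^2$
near $\overline\Omega$. Then $f=(Lu)^-$ is bounded in $\Omega$. If $f=0$
almost everywhere, Lemma~\ref{lem:ABP} gives the result. Otherwise, after
scaling $x$ and $u$, we may assume $\diam\Omega=1$ and
$\norm f_{L^p(\Omega)}=1$. The sets $E_k=\{x\in\Omega:f(x)>2^k\}$, $k\ge0$,
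are empty for large $k$, and
\[
 |E_k|\le2^{-kp},\qquad f\le1+\sum_k2^k\one_{E_k}.
\]
For each nonempty $E_k$, take $w_k$ and $g_k$ from Lemma~\ref{lem:barrier}.
Then
\[
 L\Big(u+\sum_k2^kw_k\Big)\ge-f+\sum_k2^k(\one_{E_k}-g_k)
 \ge-1-\sum_k2^kg_k
\]
almost everywhere in $\Omega$. Lemma~\ref{lem:ABP} and the bounds on $w_k$
and $g_k$ give
\begin{equation}\label{eq:levels}
 \sup_\Omega u-\sup_{\partial\Omega}u\le C+C\sum_k2^k|E_k|^{1/r}.
\end{equation}
The last sum is at most $\sum_{k\ge0}2^{k(1-p/r)}$, which is finite because
$r<p$. This proves \eqref{eq:main} in the present case.

For general $u$, let
$\Omega_i=\{x\in\Omega:\dist(x,\partial\Omega)>1/i\}$. The mollifications of
$u$ converge to $u$ uniformly on $\overline\Omega_i$ and in
$W^{2,p}(\Omega_i)$. As $\mathcal A$ is bounded, \eqref{eq:main} holds for
$u$ on $\Omega_i$, with the same constant. Now let $i\to\infty$ and use the
uniform continuity of $u$ on $\overline\Omega$.
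\end{proof}

\begin{remark}
If $a>1/2$, the constant in Lemma~\ref{lem:barrier} stays bounded as
$r\downarrow p_*=na$, since the bounds in Step~2 do not depend on $\eps$.
Normalizing the Lorentz norm $\int_0^\infty|\{f>t\}|^{1/p_*}\,dt$ to be $1$
gives $|E_0|\le1$ and $\sum_k2^k|E_k|^{1/p_*}\le2$, and we may let
$r\downarrow p_*$ in the finite sum \eqref{eq:levels}. Hence, for
$u\in C^2(\Omega)\cap C(\overline\Omega)$, estimate \eqref{eq:main} also
holds at $p=p_*$, with $L^{p_*,1}$ in place of $L^p$.
\end{remark}

\section{Estimates for the obstacle problem}\label{sec:obstacle}

It remains to prove Proposition~\ref{prop:obstacle}. For a convex function
$\psi$, let $\partial\psi$ be its subdifferential and
$\mu_\psi(S)=|\partial\psi(S)|$ its Monge--Amp\`ere measure. We need three
classical facts.

\begin{enumerate}[label=(\Alph*)]
\item The absolutely continuous part of $\mu_\psi$ is $\det D^2\psi\,dx$
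\cite[Section~4]{McCann}. In particular, the second condition in
\eqref{eq:sub} is equivalent to $\mu_\psi\ge\theta F^n\,dx$.
\item If convex functions $\psi_i$ converge locally uniformly to $\psi$, then
$\mu_{\psi_i}\to\mu_\psi$ weakly \cite[Lemma~1.2.3]{Gutierrez}.
\item Let $B$ be a ball, let $\psi\in C(\overline B)$ be convex, and let
$\mu$ be a finite Borel measure on $B$ with $0\le\mu\le\mu_\psi$. There is a
convex $v\in C(\overline B)$ with $\mu_v=\mu$ in $B$ and $v=\psi$ on
$\partial B$, and it satisfies $v\ge\psi$
\cite[Theorems~1.6.2 and~1.4.6]{Gutierrez}.
\end{enumerate}

Fix $F$ as in the proposition, and let $\mathcal S$ be the class of convex
functions on $\R^n$ that satisfy \eqref{eq:sub}. We first carry out Perron's
method.

\begin{lemma}\label{lem:perron}
The class $\mathcal S$ has a largest element $\psi$. The open set
$U=\{\psi<P\}$ is bounded, and $\mu_\psi=\theta F^n\,dx$ in $U$.
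\end{lemma}

\begin{proof}
Choose $R>0$ and $M>1$ such that $F=1$ outside $B_R$ and $\theta F^n\le M$.
Define
\[
 h(s)=\begin{cases}Ms,&0\le s\le R^n,\\
 \max\{s,\ \theta s+(M-\theta)R^n\},&s\ge R^n.\end{cases}
\]
Then $h$ is continuous and increasing, $h(s)\ge s$, and $h(s)=s$ for large
$s$. Let $\psi_0$ be the radial function that has radial derivative
$h(|x|^n)^{1/n}$ and equals $P$ near infinity. It is convex, $\psi_0\le P$,
and $\det D^2\psi_0=h'(|x|^n)\ge\theta F^n$ almost everywhere. Thus
$\psi_0\in\mathcal S$. The pointwise supremum $\psi$ of $\mathcal S$ is
convex and satisfies $\psi_0\le\psi\le P$, so $U$ is bounded.

The determinant inequality in \eqref{eq:sub} passes to the maximum of two
convex functions. Indeed, at a point where all three functions have
second-order expansions, the maximum touches one of the other two from above,
so its Hessian is at least as large. Hence some increasing sequence in
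$\mathcal S$ converges to $\psi$ on a countable dense set, and therefore, by
convexity, locally uniformly. By (A) and (B), $\psi\in\mathcal S$.

Each point of $U$ is the center of a ball $B$ with
$\max_{\overline B}\psi<\min_{\overline B}P$. Take $v$ from (C), with
$\mu=\theta F^n\,dx$. Then
\[
 \psi\le v\le\max_{\partial B}\psi<P\quad\text{in }B.
\]
For $\eta>0$, replace $\psi$ in $B$ by $\max\{\psi,v-\eta\}$. This changes
nothing near $\partial B$, so the new function is convex, and it belongs to
$\mathcal S$ by the preceding paragraph. The maximality of $\psi$ gives
$v-\eta\le\psi$. Hence $\psi=v$ in $B$, and $\mu_\psi=\theta F^n\,dx$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstacle}]
Let $\psi=P+\phi$ be as in Lemma~\ref{lem:perron}, and put
$K=\R^n\setminus U$. An affine function that supports $\psi$ at a point of
$K$ also supports $P$ there. Thus
\begin{equation}\label{eq:contact}
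 \partial\psi(z)=\{z\}\qquad\text{for all }z\in K.
\end{equation}
Since $\psi=P$ near infinity, $\psi(x)-y\cdot x$ attains a minimum for every
$y\in\R^n$; that is, $\partial\psi(\R^n)=\R^n$. As $\partial\psi(K)=K$, it
follows that $U\subset\partial\psi(U)$. Therefore
\[
 |U|\le\mu_\psi(U)=\theta\int_UF^n .
\]

By \eqref{eq:contact}, we also have
$\psi(x)\ge P(z)+z\cdot(x-z)=P(x)-|x-z|^2/2$ for all $z\in K$. In other
words,
\[
 -\tfrac12\dist(x,K)^2\le\phi(x)\le0 .
\]
The open ball of radius $\dist(x,K)$ about $x$ lies in $U$, so
$|\phi|\le\frac12(|U|/|B_1|)^{2/n}$. Finally, if $z$ is a density point of
$K$, then $\dist(x,K)=o(|x-z|)$ as $x\to z$. Hence $\phi(x)=o(|x-z|^2)$, and
$D^2\phi(z)=0$.
\end{proof}

\begin{remark}
Pucci's radial example explains the choice $\theta=\delta/a$. In $B_1$, take
\[
 \mathcal A=\delta I+(a-\delta)\frac{x\otimes x}{|x|^2},\qquad
 F=|x|^{\theta-1},\qquad
 \psi=\frac12+\frac{|x|^{1+\theta}-1}{1+\theta}.
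\]
Then $\psi<P$ in $B_1$, and $\psi$ meets $P$ to first order on
$\partial B_1$. The radial eigenvalue of $D^2\psi$ is $\theta F$, and the
others equal $F$. Consequently,
\[
 \det D^2\psi=\theta F^n,\qquad L\psi=n\delta F,\qquad
 |B_1|=\theta\int_{B_1}F^n .
\]
So the two inequalities that determine the exponent $na$, namely
\eqref{eq:amgm} and the first inequality in \eqref{eq:volume}, are both
equalities for this (unbounded) $F$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Pucci's conjecture and the
Alexandrov inequality for elliptic PDEs in the plane}, J. Reine Angew. Math.
\textbf{591} (2006), 49--74.

\bibitem{CTW}
S.~Chen, N.~S. Trudinger, and X.-J. Wang, \emph{Sharp maximum estimates for
linear uniformly elliptic equations with measurable coefficients}, preprint,
2026, arXiv:2610.23596.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of
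functions}, CRC Press, Boca Raton, 1992.

\bibitem{FS}
E.~B. Fabes and D.~W. Stroock, \emph{The $L^p$-integrability of Green's
functions and fundamental solutions for elliptic and parabolic equations},
Duke Math. J. \textbf{51} (1984), 997--1016.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations
of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Gutierrez}
C.~E. Guti\'errez, \emph{The Monge--Amp\`ere equation}, Birkh\"auser, Boston,
2001.

\bibitem{HW}
J.-Y. Hung and N.~Wu, \emph{Sharp $L^q$ estimate of adjoint problem and Pucci
conjecture}, preprint, 2026, arXiv:2610.19633.

\bibitem{KS}
N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of
parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{44} (1980), 161--175.

\bibitem{KT}
H.-J. Kuo and N.~S. Trudinger, \emph{New maximum principles for linear
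elliptic equations}, Indiana Univ. Math. J. \textbf{56} (2007), 2439--2452.

\bibitem{Lee}
K.-A. Lee, \emph{The obstacle problem for Monge--Amp\`ere equation}, Comm.
Partial Differential Equations \textbf{26} (2001), 33--42.

\bibitem{McCann}
R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math.
\textbf{128} (1997), 153--179.

\bibitem{MTY}
G.~N. Memana, N.~S. Trudinger, and P.-L. Yung, \emph{Fractional elementary
symmetric functions and Hessian estimates in the plane}, preprint, 2026,
arXiv:2610.19410.

\bibitem{MR}
C.~Mooney and A.~Rakshit, \emph{Singular structures in solutions to the
Monge--Amp\`ere equation with point masses}, arXiv:2204.11365.

\bibitem{Pucci}
C.~Pucci, \emph{Operatori ellittici estremanti}, Ann. Mat. Pura Appl. (4)
\textbf{72} (1966), 141--170.

\bibitem{Savin}
O.~Savin, \emph{The obstacle problem for Monge Amp\`ere equation}, Calc. Var.
Partial Differential Equations \textbf{22} (2005), 303--320.

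\bibitem{T}
N.~S. Trudinger, \emph{Remarks on the Pucci conjecture}, Indiana Univ. Math.
J. \textbf{69} (2020), 109--118.

\end{thebibliography}

\end{document}
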